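\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Darboux transformations for CMV matrices:\\
short proofs via inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Cantero,
Marcell\'an, Moral and Vel\'azquez on Darboux transformations for CMV matrices.
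The first theorem identifies these transformations with the multiplication of a
measure by a Hermitian Laurent polynomial $\ell$ of degree one. The second one
decides which reversed Cholesky factorizations lead back to a CMV matrix.

The method is to give every basis of Laurent polynomials the inner product which
makes it orthonormal, whether or not it comes from a measure. The direct and
reversed factorizations then become one identity between two inner products, and
unitarity can be tested modulo $\ell$, in a space of dimension two. The proofs
use no kernels of infinite matrices, zeros of $\ell$, determinants or recurrence
relations.
\end{abstract}

{\footnotesize\noindent{\it Mathematics Subject Classification}:
42C05, 47B36, 15A23.}

\tableofcontents

\section{Introduction}
\label{sec:INT}

A Darboux transformation of a Jacobi matrix factorizes a shift of the matrix and
exchanges the factors. Its effect on the orthogonality measure is the
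multiplication by a polynomial of degree one (see \cite{BM}). On the unit circle
the place of Jacobi matrices is taken by CMV matrices \cite{CMV03,Simon,Watkins},
whose Darboux transformations were constructed by Cantero, Marcell\'an, Moral and
Vel\'azquez \cite{CMMV}. Given a CMV matrix $\cC$ and a Hermitian Laurent
polynomial $\ell$, they use the scheme
\[
 \ell(\cC)=AA^+, \qquad \cD=A^{-1}\cC A, \qquad \ell(\cD)=A^+A,
\]
where $A$ is lower triangular and $A^+$ is its conjugate transpose.

Two theorems are named in \cite{CMMV} as its main results. The first,
\cite[Theorem~3.2]{CMMV}, characterizes the passage from $\cC$ to $\cD$ in terms
of measures and of orthonormal Laurent polynomials. The second and harder one,
\cite[Theorem~4.3]{CMMV}, concerns the way back. A factorization $\ell(\cD)=A^+A$
may produce a matrix $A\cD A^{-1}$ which is not CMV, called a spurious solution,
and the theorem gives five criteria for this not to happen. We prove both
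results, with all their equivalences, as Theorems~\ref{thm:direct}
and~\ref{thm:inverse}.

Let us describe where the simplification comes from. A spurious solution has no
orthogonality measure, and \cite{CMMV} handles it through the algebra of infinite
matrices, with no inner product. However, its basis $\chi$ of Laurent polynomials
is orthonormal for exactly one inner product $\ip{\cdot}{\cdot}_\chi$. If $\omega$
is the basis of $\cD$, both factorizations above turn out to say that
\[
 \ip{\ell f}{g}_\chi=\ip{f}{g}_\omega .
\]
Thus the multiplication by $z$ preserves $\ip{f}{g}_\chi$ as soon as $f$ or $g$ is
a multiple of $\ell$, and it only remains to look at $f,g\in\spn\{1,z\}$. The next
table shows what this replaces.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.52\textwidth}|p{0.38\textwidth}|}
\hline
Ingredient in \cite{CMMV} & Replacement \\ \hline
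Associativity rules and inverses for upper and lower Hessenberg type matrices
(Propositions~2.3, 2.7)
& Composition of linear maps \\ \hline
Recognition of CMV matrices by their shape (Proposition~2.8, Corollary~2.9), using
a theorem of \cite{CMV05}
& $z$ is an isometry (Lemma~\ref{lem:CMV}) \\ \hline
A Gram system and the band structure of $\ell(\cC)$, to recover $\ell$ from two
bases (Theorem~3.2)
& The explicit formula \eqref{eq:h} \\ \hline
The kernel of $A^+$, found from the zeros of $\ell$ and a confluent determinant
(Proposition~2.11)
& Division by $\ell$ (Lemma~\ref{lem:unique}) \\ \hline
Hermiticity criteria, obtained from two recurrences and a $3\times3$ determinant
(Lemma~4.1, Proposition~4.2)
& The two identities \eqref{eq:eps} \\ \hline
\end{tabular}
\end{center}

The tools have precedents on the real line. That the connection matrix between two
families of orthonormal polynomials is the Cholesky factor of a Gram matrix goes
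back to Mysovskikh and Gautschi (see \cite{Gautschi} and the account in
\cite{GOS}). This also underlies the equivalence $(i)\Leftrightarrow(ii)$ of the
first theorem, both in \cite{CMMV} and here. Formula \eqref{eq:h} is the standard
expansion of a functional in a dual basis \cite{Maroni}. Closest to our treatment
of the inverse problem are the papers of Derevyagin and Marcell\'an \cite{DM} and
of Derevyagin, Garc\'{\i}a-Ardila and Marcell\'an \cite{DGM}. They define
Geronimus transformations by the real line version of \eqref{eq:Ger}, use
polynomial division to describe the resulting bilinear forms, and derive matrix
factorizations from them. Christoffel and Geronimus transformations of
sesquilinear forms on Laurent polynomials are studied by Ariznabarreta, Ma\~nas
and Toledano \cite{AMT}, with Christoffel formulas as the goal. What is added here
is the passage from an arbitrary reversed factorization to such a form, and the
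reading of the CMV criteria as comparisons between forms. We know of no earlier
proof of the second theorem apart from the original one.

The paper is arranged as follows. Section~\ref{sec:ZZ} contains the definitions
and translates the factorizations into inner products. Sections~\ref{sec:DIR}
and~\ref{sec:INV}, which are independent of each other, prove the two theorems. An
example at the end of Section~\ref{sec:INV} shows that a rescaling left
unspecified in the statement of \cite[Theorem~4.3]{CMMV} cannot be taken as
arbitrary. Section~\ref{sec:FE} deals with higher degrees and describes the
spurious solutions, and Section~\ref{sec:CO} gives the conclusions.

\section{Zig-zag bases, inner products and Cholesky factorizations}
\label{sec:ZZ}

We keep the terminology of \cite{CMMV}. Let $\Lambda=\C[z,z^{-1}]$, with the
involution $f_*(z)=\overline{f(1/\overline z)}$, and let
\[
 \eta=(\eta_0,\eta_1,\dots)^t=(1,z,z^{-1},z^2,z^{-2},\dots)^t,
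 \qquad \LL_n=\spn\{\eta_0,\dots,\eta_n\}, \qquad \LL_{-1}=\{0\}.
\]
Until Section~\ref{sec:FE}, the letter $\ell$ always denotes a Hermitian
($\ell_*=\ell$) Laurent polynomial of degree one,
\[
 \ell(z)=\alpha z+\beta+\overline\alpha z^{-1},
 \qquad \alpha\in\C\setminus\{0\}, \quad \beta\in\R.
\]
Multiplying by $\ell$ raises the highest exponent by one and lowers the lowest
exponent by one, so
\begin{equation}\label{eq:deg}
 f\in\LL_n\setminus\LL_{n-1}
 \;\Rightarrow\; \ell f\in\LL_{n+2}\setminus\LL_{n+1}.
\end{equation}

For a linear functional $u$ on $\Lambda$ and $h\in\Lambda$ we write
$(uh)[f]=u[hf]$. We call $u$ {\sl Hermitian} if $u[f_*]=\overline{u[f]}$ for all
$f$, and {\sl positive definite} if $u[fg_*]$ is an inner product, which implies
that $u$ is Hermitian. The positive definite functionals are the integrals with
respect to finite positive measures with infinite support on the unit circle
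\cite{Simon}, but the measures themselves will not be needed.

The infinite matrices with finitely many non-null entries in each row
({\sl row-finite} matrices) represent the linear maps of $\Lambda$ in a basis.
Hence they form an associative algebra, in which all our inverses are taken. It
contains the group $\sT$ of lower triangular matrices with positive diagonal. For
$A\in\sT$, a leading submatrix of $AA^+$ depends only on the corresponding leading
submatrix of $A$. Therefore, as for finite matrices, $AA^+$ is positive definite
and $A$ is its only {\sl Cholesky factor} in $\sT$. As in \cite{CMMV}, a
{\sl reversed Cholesky factorization} $A^+A$, $A\in\sT$, is considered only when
every entry of the product is a finite sum. In view of the diagonal entries, this
means that $A^+$ is row-finite.

\subsection{The inner product of a zig-zag basis}

A {\sl zig-zag basis} is a column $\chi=T\eta$ with $T\in\sT$. In particular,
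$\chi_0$ is a positive constant. The {\sl matrix of $\chi$} is the row-finite
matrix $\cC$ given by $z\chi=\cC\chi$. It is invertible, and $f\chi=f(\cC)\chi$
for $f\in\Lambda$. The top row of this identity,
$f=\sum_m f(\cC)_{0,m}\,\chi_m/\chi_0$, gives the coordinates of every $f$ in the
basis $\chi/\chi_0$. Hence
\begin{equation}\label{eq:unique}
 \text{$\cC$ determines $\chi$ up to a positive factor.}
\end{equation}
If $\omega$ is a zig-zag basis with matrix $\cD$ and $A\in\sT$, then $A\omega$ is
a zig-zag basis with matrix $A\cD A^{-1}$.

By Gram--Schmidt, each inner product on $\Lambda$ has exactly one orthonormal
zig-zag basis. A {\sl CMV matrix} is the matrix of the orthonormal zig-zag basis
of a positive definite functional.

Given any zig-zag basis $\chi$, let $\ip{\cdot}{\cdot}_\chi$ be the inner product
on $\Lambda$, linear in the first argument, for which $\chi$ is orthonormal. The
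{\sl functional of $\chi$} is
\[
 u[f]=\ip{f}{1}_\chi,
\]
that is, the only one satisfying $u[\chi_n\chi_{0*}]=\delta_{n,0}$.

\begin{lem}\label{lem:CMV}
For a zig-zag basis $\chi$ with matrix $\cC$, the following are equivalent:
\begin{itemize}
\item[(a)] $\cC$ is CMV.
\item[(b)] There is a linear functional $w$ with $\ip{f}{g}_\chi=w[fg_*]$ for all
$f,g\in\Lambda$.
\item[(c)] $\ip{zf}{zg}_\chi=\ip{f}{g}_\chi$ for all $f,g\in\Lambda$.
\end{itemize}
In (b), $w$ is necessarily the functional of $\chi$.
\end{lem}

\begin{proof}
By \eqref{eq:unique}, $(a)$ says that a positive multiple of $\chi$ is orthonormal
for a positive definite functional. After rescaling the functional, this is $(b)$.
Since $zz_*=1$, $(b)$ implies $(c)$. Conversely, $(c)$ gives
$\ip{z^j}{z^k}_\chi=\ip{z^{j-k}}{1}_\chi$ for all integers $j,k$, hence $(b)$. The
last claim is $(b)$ with $g=1$.
\end{proof}

Every zig-zag basis defines two numbers $a\in\C$ and $\rho>0$ by
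\begin{equation}\label{eq:a}
 \chi_1/\chi_0=(z+a)/\rho,
 \qquad\text{that is,}\qquad z\chi_0=-a\chi_0+\rho\chi_1.
\end{equation}
When $\cC$ is CMV, $a=-\cC_{0,0}$ is its {\sl first Schur parameter}, and
Lemma~\ref{lem:CMV}$(c)$ with $f=g=\chi_0$ gives $\rho=\sqrt{1-|a|^2}$.

\subsection{One identity for both factorizations}

The matrix relations of the Darboux scheme arise from writing a single identity
in different bases.

\begin{prop}\label{prop:fac}
Let $\chi,\omega$ be zig-zag bases with matrices $\cC,\cD$, and write
$\chi=A\omega$, $A\in\sT$. The following are equivalent:
\begin{itemize}
\item[(a)] $\ip{\ell f}{g}_\chi=\ip{f}{g}_\omega$ for all $f,g\in\Lambda$.
\item[(b)] $\ell(\cC)=AA^+$.
\item[(c)] $A^+$ is row-finite and $\ell\omega=A^+\chi$.
\item[(d)] $A^+$ is row-finite and $\ell(\cD)=A^+A$.
\end{itemize}
If they hold, $A$ has the 3-band shape
\begin{equation}\label{eq:band}
 A_{m,n}=0 \;\text{ unless }\; n\le m\le n+2, \qquad A_{n+2,n}\ne0.
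\end{equation}
\end{prop}

\begin{proof}
For $(f,g)=(\chi_n,\chi_m)$, the two sides of $(a)$ are $\ell(\cC)_{n,m}$ and
$(AA^+)_{n,m}$, so $(a)\Leftrightarrow(b)$. For $(f,g)=(\omega_n,\chi_m)$, they
are the coefficient of $\chi_m$ in $\ell\omega_n$ and $\overline{A_{m,n}}$, so
$(a)\Leftrightarrow(c)$. Since $\ell\omega=\ell(\cD)\omega$ and $\chi=A\omega$, we
have $(c)\Leftrightarrow(d)$. Finally, $(c)$ and \eqref{eq:deg} give
\eqref{eq:band}.
\end{proof}

\section{Direct Darboux and Christoffel transformations}
\label{sec:DIR}

Let $\cC$ be a CMV matrix. The {\sl Darboux transformation}
$\cC\overset{\ell}{\mapsto}\cD$ means that $\ell(\cC)$ is positive definite, with
Cholesky factorization $\ell(\cC)=AA^+$, and that $\cD=A^{-1}\cC A$. The following
is \cite[Theorem~3.2]{CMMV}.

\begin{thm}\label{thm:direct}
Let $\chi,\omega$ be the orthonormal zig-zag bases, and $\cC,\cD$ the CMV
matrices, of two positive definite functionals $u,v$. The following conditions, in
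which $\ell$ is Hermitian of degree one, are equivalent:
\begin{itemize}
\item[(i)] $\cC\overset{\ell}{\mapsto}\cD$ for some $\ell$.
\item[(ii)] $v=u\ell$ for some $\ell$.
\item[(iii)] $\chi_n\in\spn\{\omega_{n-2},\omega_{n-1},\omega_n\}$ for all
$n\ge2$, and $\chi_n\notin\spn\{\omega_n\}$ for at least one $n$.
\item[(iv)] $\ell\omega_n\in\spn\{\chi_n,\chi_{n+1},\chi_{n+2}\}$ for all $n\ge0$,
for some $\ell\notin\spn\{\chi_1,\chi_2\}$.
\end{itemize}
The polynomial in (ii) is unique, any polynomial in (i) is a positive multiple of
it, and any polynomial in (iv) is a real multiple of it. If the same $\ell$ is
used in (i) and (ii), the Cholesky factor $A$ of $\ell(\cC)$ satisfies
$\chi=A\omega$ and $\ell\omega=A^+\chi$.
\end{thm}

\begin{proof}
The map $h\mapsto uh$ is injective, because $uh=0$ gives $u[hh_*]=0$. This proves
the uniqueness in $(ii)$. By orthogonality to the constants,
$u[\chi_n]=v[\omega_n]=0$ for $n\ge1$. Write $\chi=T\omega$, $T\in\sT$. Since
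$\ip{f}{g}_\chi=u[fg_*]$ and $\ip{f}{g}_\omega=v[fg_*]$,
Proposition~\ref{prop:fac} states that
\begin{equation}\label{eq:key}
 v=u\ell \;\Leftrightarrow\; \ell(\cC)=TT^+
 \;\Leftrightarrow\; \ell\omega=T^+\chi .
\end{equation}

\noindent\fbox{$(ii)\Rightarrow(i),(iii),(iv)$}
By \eqref{eq:key}, $\ell(\cC)$ has the Cholesky factor $A=T$. This gives $(i)$,
together with $\chi=A\omega$ and $\ell\omega=A^+\chi$. These two relations and
\eqref{eq:band} give $(iii)$ and $(iv)$: the non-inclusions follow from
$A_{2,0}\ne0$ and $A_{0,0}\ne0$, respectively.

\smallskip
\noindent\fbox{$(i)\Rightarrow(ii)$}
The zig-zag basis $A^{-1}\chi$ has matrix $\cD$, so it equals $c\omega$ for some
$c>0$ by \eqref{eq:unique}. Then $T=cA$ and $c^2\ell(\cC)=TT^+$, and
\eqref{eq:key} yields $v=u(c^2\ell)$.

\smallskip
\noindent\fbox{$(iii)\Rightarrow(ii)$}
The hypothesis gives $v[\chi_n]=0$ for $n\ge3$. Hence
\begin{equation}\label{eq:h}
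 h=v[\chi_0]\,\chi_{0*}+v[\chi_1]\,\chi_{1*}+v[\chi_2]\,\chi_{2*}
 \;\in\;\spn\{z^{-1},1,z\}
\end{equation}
satisfies $u[h\chi_n]=v[\chi_n]$ for all $n$, that is, $v=uh$. As $u$ and $v$ are
Hermitian, also $v=uh_*$, so $h=h_*$. A constant $h$ would make $\chi$
proportional to $\omega$, which $(iii)$ excludes. Thus $h$ has degree one.

\smallskip
\noindent\fbox{$(iv)\Rightarrow(ii)$}
Both $u\ell$ and $v$ vanish on $\omega_n$ for $n\ge1$, so $u\ell=cv$ with
$c=u[\ell]/v[1]\in\R$. By injectivity $c\ne0$, and $v=u(\ell/c)$.
\end{proof}

\begin{rem}
The last step does not use $\ell\notin\spn\{\chi_1,\chi_2\}$, so this requirement
can be deleted from $(iv)$. Note also that every Darboux transform $A^{-1}\cC A$
of a CMV matrix is CMV \cite[Proposition~3.1]{CMMV}. Indeed, for
$\omega=A^{-1}\chi$, Proposition~\ref{prop:fac} gives
$\ip{f}{g}_\omega=(u\ell)[fg_*]$, and Lemma~\ref{lem:CMV} applies.
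\end{rem}

\section{Inverse Darboux and Geronimus forms}
\label{sec:INV}

Fix $\ell$ and a positive definite functional $v$, with orthonormal zig-zag basis
$\omega$ and CMV matrix $\cD$. Let $b_1$ be the first Schur parameter of $\cD$ and
$\sigma_1=\sqrt{1-|b_1|^2}$. Given a reversed Cholesky factorization
$\ell(\cD)=A^+A$, we want to know whether $\cC=A\cD A^{-1}$ is CMV.

By Proposition~\ref{prop:fac}, the factor $A$ always has the shape
\eqref{eq:band}. We write
\[
 r_0=A_{0,0}, \qquad s_0=A_{1,0}, \qquad r_1=A_{1,1}.
\]
By \eqref{eq:unique}, any zig-zag basis with matrix $\cC$ is $\chi=cA\omega$ with
$c>0$. The rescaling
\begin{equation}\label{eq:scale}
 (\ell,A)\;\to\;(c^2\ell,cA)
\end{equation}
preserves the factorization, the matrix $\cC$ and condition $(v)$ below. Hence no
generality is lost by taking $\chi=A\omega$. The proof in \cite{CMMV} makes the
same rescaling.

Following the real line definition in \cite{DM,DGM}, we call a sesquilinear form
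$B$ on $\Lambda$ a {\sl Geronimus form} if
\begin{equation}\label{eq:Ger}
 B(\ell f,g)=B(f,\ell g)=v[fg_*], \qquad f,g\in\Lambda.
\end{equation}

\begin{lem}\label{lem:unique}
Two Geronimus forms which agree on $\LL_1\times\LL_1$ are equal.
\end{lem}

\begin{proof}
Their difference vanishes when either argument lies in $\ell\Lambda$. By
\eqref{eq:deg}, the sequence $1,z,\ell\eta_0,\ell\eta_1,\dots$ is a basis of
$\Lambda$, so $\Lambda=\LL_1\oplus\ell\Lambda$.
\end{proof}

This is all we need for \cite[Theorem~4.3]{CMMV}.

\begin{thm}\label{thm:inverse}
Let $\ell(\cD)=A^+A$ be a reversed Cholesky factorization, $\cC=A\cD A^{-1}$,
$\chi=A\omega$, and let $u$ be the functional of $\chi$. Each of the following
conditions is necessary and sufficient for $\cC$ to be CMV:
\begin{itemize}
\item[(i)] $(\cC\cC^+)_{n,m}=\delta_{n,m}$ for $n,m\in\{0,1\}$.
\item[(ii)] Some linear functional $w$ satisfies $w\ell=v$ and
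$w[\chi_n\chi_{m*}]=\delta_{n,m}$ for $n,m\in\{0,1\}$.
\item[(iii)] $u[\chi_{1*}]=0$ and $u[\chi_1\chi_{1*}]=1$.
\item[(iv)] $\chi_{1*}\in\spn\{\chi_1,\chi_2\}$, and $\chi_1/\chi_0=(z+a)/\rho$
with $|a|<1$ and $\rho=\sqrt{1-|a|^2}$.
\item[(v)] The number $a=b_1+s_0\sigma_1/r_1$ satisfies
\[
 |a|<1, \qquad r_0^2=\beta-2\re(\alpha a), \qquad
 r_1=\frac{r_0\sigma_1}{\sqrt{1-|a|^2}}.
\]
\end{itemize}
In that case, the number $a$ in (iv) and (v) is the first Schur parameter of
$\cC$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:fac} gives $\ip{\ell f}{g}_\chi=v[fg_*]$. Taking conjugates
we get $\ip{f}{\ell g}_\chi=v[fg_*]$, and taking $g=1$ in the first identity we
get $u\ell=v$. Since $zz_*=1$ and $\ell_*=\ell$, the following are all Geronimus
forms:
\[
 B(f,g)=\ip{f}{g}_\chi, \qquad
 B'(f,g)=\ip{zf}{zg}_\chi, \qquad
 B_w(f,g)=w[fg_*] \quad (\text{where } w\ell=v).
\]

\noindent\fbox{Conditions $(i)$, $(ii)$, $(iii)$}
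We have $B'(\chi_n,\chi_m)=(\cC\cC^+)_{n,m}$ and
$B_u(\chi_n,\chi_0)=\delta_{n,0}$. As $\chi_0,\chi_1$ span $\LL_1$, the three
conditions say respectively that
\[
 B=B', \qquad B=B_w \text{ for some } w \text{ with } w\ell=v, \qquad B=B_u
\]
on $\LL_1\times\LL_1$. By Lemma~\ref{lem:unique}, each of these equalities holds
there iff it holds on $\Lambda\times\Lambda$. By Lemma~\ref{lem:CMV}, this happens
iff $\cC$ is CMV.

\smallskip
\noindent\fbox{$(iii)\Leftrightarrow(iv)\Leftrightarrow(v)$}
Define $a\in\C$ and $\rho>0$ by \eqref{eq:a}, with no assumption on $\cC$. From
$\chi_0=r_0\omega_0$, $\chi_1=s_0\omega_0+r_1\omega_1$ and
$\omega_1/\omega_0=(z+b_1)/\sigma_1$ we obtain
\[
 a=b_1+s_0\sigma_1/r_1, \qquad \rho=r_0\sigma_1/r_1 .
\]
So $a$ is the number appearing in both $(iv)$ and $(v)$, which proves the last
claim of the theorem. The functional $\chi_0^2u$ sends $1$ to $1$, $z+a$ to $0$,
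and $z^{-1}+\overline a$ to
\[
 \varepsilon:=\rho\chi_0\,u[\chi_{1*}]=\rho\,\ip{\chi_{1*}}{\chi_0}_\chi .
\]
Apply it to
\begin{align*}
 (z+a)(z^{-1}+\overline a)
 &=1-|a|^2+\overline a(z+a)+a(z^{-1}+\overline a),\\
 \ell&=\beta-2\re(\alpha a)+\alpha(z+a)+\overline\alpha(z^{-1}+\overline a).
\end{align*}
Since $\chi_0^2u[\ell]=v[\chi_0^2]=r_0^2$, the result is
\begin{equation}\label{eq:eps}
 \rho^2u[\chi_1\chi_{1*}]=1-|a|^2+a\varepsilon,
 \qquad
 r_0^2=\beta-2\re(\alpha a)+\overline\alpha\varepsilon .
\end{equation}
Moreover, $\chi_{1*}\in\LL_2$, so $\chi_{1*}\in\spn\{\chi_1,\chi_2\}$ iff
$\varepsilon=0$. Recalling that $\alpha\ne0$ and $\rho>0$, we see that each of
$(iii)$, $(iv)$ and $(v)$ says exactly that
\[
 \varepsilon=0 \qquad\text{and}\qquad \rho^2=1-|a|^2 . \qedhere
\]
\end{proof}

\begin{rem}
The linear functional $f\mapsto u[f]-\overline{u[f_*]}$ vanishes on $\ell\Lambda$
and at $1$, and its value at $z+a$ is $-\overline\varepsilon/\chi_0^2$. Thus $u$
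is Hermitian iff $\varepsilon=0$. The hermiticity criterion
$r_0^2=\beta-2\re(\alpha a)$ of \cite[Proposition~4.2]{CMMV} is therefore a
by-product of \eqref{eq:eps}.
\end{rem}

In the statement of \cite[Theorem~4.3]{CMMV}, the basis $\chi$ is not normalized
and the equation $w\ell=v$ in $(ii)$ is required up to a positive rescaling of
$\ell$. This has to be understood as the rescaling \eqref{eq:scale} which gives
$\chi=A\omega$, as it is in the original proof. The next example shows that $(ii)$
would not be sufficient if the constant could be chosen freely.

\begin{ex}
{\it A spurious solution satisfying (ii) with $w\ell=3v$ in place of $w\ell=v$.}

Let $\ell(z)=2-z-z^{-1}$, which has a double zero at $1$. Let
$\vartheta[z^n]=\delta_{n,0}$ be the Lebesgue functional and $v=\vartheta\ell$,
which is positive definite. The functional $L(f)=f(1)-2f'(1)$ vanishes on
$\ell\Lambda$, so the inner product
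\[
 B(f,g)=\vartheta[fg_*]+L(f)\overline{L(g)},
 \qquad B(z^j,z^k)=\delta_{j,k}+(1-2j)(1-2k),
\]
is a Geronimus form. If $\chi=A\omega$ is its orthonormal zig-zag basis, then
$\ell(\cD)=A^+A$ by Proposition~\ref{prop:fac}. The matrix $A\cD A^{-1}$ is not
CMV, because $B(z,z)=2$ while $B(z^2,z^2)=10$.

On the other hand, $w[f]=3\vartheta[f]-f(1)$ satisfies $w\ell=3v$ and
\[
 w[1]=2=B(1,1)=B(z,z), \qquad w[z]=w[z^{-1}]=-1=B(z,1)=B(1,z).
\]
Hence $w[fg_*]=B(f,g)$ for $f,g\in\LL_1$, so $w[\chi_n\chi_{m*}]=\delta_{n,m}$ for
$n,m\in\{0,1\}$.
\end{ex}

\section{Higher degrees and spurious solutions}
\label{sec:FE}

Now let $\ell$ be Hermitian of any degree $d\ge1$, so that it has $N=2d$ zeros in
$\C\setminus\{0\}$, counting multiplicity. Then \eqref{eq:deg} holds with
$\LL_{n+N}\setminus\LL_{n+N-1}$ on the right, and
$\Lambda=\LL_{N-1}\oplus\ell\Lambda$. The equivalences in
Proposition~\ref{prop:fac} did not use the degree, and Lemma~\ref{lem:unique}
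holds with $\LL_{N-1}$ in place of $\LL_1$. Comparing $B$ with $B'$ as before, we
find that a reversed factorization $\ell(\cD)=A^+A$ gives a CMV matrix
$A\cD A^{-1}$ iff the first $N$ rows of this matrix are orthonormal.

The spurious solutions can be described as well. Let $J(f)\in\C^{1\times N}$ list
the values $f^{(j)}(\zeta)$, where $\zeta$ runs over the zeros of $\ell$ and
$j\ge0$ is less than the multiplicity of $\zeta$. The kernel of $J$ is
$\ell\Lambda$, so $J$ is onto and $J(zf)=J(f)Z$ for a fixed $N\times N$ matrix
$Z$. Fix a Hermitian functional $w$ with $w\ell=v$. To get one, extend
$\ell f\mapsto v[f]$ linearly to a functional $w_0$ on $\Lambda$ and take
$w[f]=\frac12\big(w_0[f]+\overline{w_0[f_*]}\big)$.

\begin{prop}\label{prop:Sobolev}
The map $A\mapsto\ip{\cdot}{\cdot}_{A\omega}$ is a bijection from the reversed
Cholesky factorizations $\ell(\cD)=A^+A$ onto the positive definite forms among
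\begin{equation}\label{eq:Sobolev}
 w[fg_*]+J(f)\,M\,J(g)^+, \qquad M=M^+\in\C^{N\times N}.
\end{equation}
The matrix $A\cD A^{-1}$ is CMV iff $ZMZ^+=M$.
\end{prop}

\begin{proof}
By Gram--Schmidt, the map is a bijection from $\sT$ onto the inner products on
$\Lambda$. By Proposition~\ref{prop:fac}, the reversed factorizations correspond
to the inner products which are Geronimus forms. A Hermitian form is a Geronimus
form iff its difference with $w[fg_*]$ vanishes whenever one argument lies in
$\ker J$, that is, iff it is given by \eqref{eq:Sobolev}. The last claim is
Lemma~\ref{lem:CMV}$(c)$, since $J$ is onto.
\end{proof}

Thus the bases of the spurious solutions are orthonormal for inner products of
discrete Sobolev type, as anticipated in \cite[Sections~8.1 and~9]{CMMV}. No
priority is claimed for this interpretation. Its real line counterpart is in
\cite{DM,DGM}, masses of this kind on the unit circle appear in \cite{AMT} and, as
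far as we recall, authors of \cite{CMMV} have announced it in conference talks.

\section{Conclusions and outlook}
\label{sec:CO}

Both main theorems of \cite{CMMV} come from the identity
$\ip{\ell f}{g}_\chi=\ip{f}{g}_\omega$, which also explains why the two directions
behave differently:
\begin{itemize}
\item In the direct problem, $\ip{\cdot}{\cdot}_\chi$ is given and determines
$\ip{\cdot}{\cdot}_\omega$. The factorization is unique, and the invariance under
$z$ is inherited.
\item In the inverse problem, $\ip{\cdot}{\cdot}_\omega$ determines
$\ip{\cdot}{\cdot}_\chi$ only up to a Hermitian form on $\Lambda/\ell\Lambda$. For
degree one, this accounts for the four real parameters found in \cite{CMMV}, and
the invariance under $z$ is decided by the equations $\varepsilon=0$ and
$|a|^2+\rho^2=1$.
\end{itemize}

The two theorems take the factorization as given. Proposition~\ref{prop:Sobolev}
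turns the separate question of which parameters actually produce a reversed
factorization into the positivity of \eqref{eq:Sobolev}, a convex condition on $M$
that we have not tried to make explicit.

\end{document}
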